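\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{{\mathbb E}}
\renewcommand\P{{\mathbb P}}

\begin{document}
\title{Packing random hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Janson and Scott found the order of magnitude of the threshold for packing two random $k$-uniform hypergraphs. We give a short proof of their theorem, using Chebyshev's inequality and a count of unlabelled hypergraphs. When both densities tend to zero, the proof also yields the sharp constant, answering one of their questions. Separately, we shorten the proof of their result on packing a fixed graph with a random one.
\end{abstract}

\section{Introduction}

A \emph{packing} of two $k$-uniform hypergraphs $G_1$ and $G_2$ of order $n$ is a bijection from $V(G_1)$ to $V(G_2)$ that takes no edge of $G_1$ to an edge of $G_2$.

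For graphs, the classical conditions for a packing involve the product of the maximal degrees. A theorem of Sauer and Spencer \cite{SS78} states that $\Delta(G_1)\Delta(G_2)<n/2$ is enough, while Bollob\'as and Eldridge \cite{BE78} and Catlin \cite{C74} proposed the condition $(\Delta(G_1)+1)(\Delta(G_2)+1)\le n+1$. Results for hypergraphs can be found in Alon \cite{A94}, R\"odl, Ruci\'nski and Taraz \cite{RRT} and Conlon \cite{C}.

Our subject is the random case. Let $\mathcal G(n,k,p)$ be the model in which the $k$-subsets of $[n]$ are chosen as edges independently, each with probability $p$, and let $\mathcal G(n,p)=\mathcal G(n,2,p)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Bollob\'as, Janson and Scott \cite{BJS} proved the following.

\begin{theorem}\label{main}
Given $k\ge2$ and $\delta\in(0,1)$, there is $\epsilon>0$ with the following property. If $p=p(n)>0$ and $q=q(n)>0$ satisfy
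\begin{itemize}
\item $\max\{p,q\}\le1-\delta$
\item $pq\le\epsilon\log n/n^{k-1}$,
\end{itemize}
then independent random hypergraphs $G_1\in\mathcal G(n,k,p)$ and $G_2\in\mathcal G(n,k,q)$ have a packing with high probability.
\end{theorem}

Their proof divides the vertices into blocks and matches one pair of blocks at a time. For $k\ge3$, an edge may meet a block more than once, and the resulting collisions are repaired by a further round of exposure and rematching. We shall instead compute the variance of a single random variable. This treats all $k$ together and gives a stronger statement.

\begin{theorem}\label{sharp}
Fix $k\ge2$ and $0<\alpha<k!$, and suppose that $p,q\in(0,1)$ satisfy
$$\frac{pq}{(1-p)(1-q)}\le\frac{\alpha\log n}{n^{k-1}}.$$
Then independent random hypergraphs $G_1\in\mathcal G(n,k,p)$ and $G_2\in\mathcal G(n,k,q)$ have a packing, with failure probability $O(n^{\alpha/k!-1}\log n)$.
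\end{theorem}

Taking $\alpha=1$ gives Theorem \ref{main} with $\epsilon=\delta^2$.

The constant $k!$ cannot be increased. As observed in \cite{BJS}, the expected number of packings is $n!(1-pq)^{\binom nk}$, and this tends to zero when $pq\ge\alpha\log n/n^{k-1}$ for a fixed $\alpha>k!$. So if $p,q\to0$ there is a sharp threshold at $pq=k!\log n/n^{k-1}$. For $p=q$ the threshold is
$$p=\sqrt{k!\log n/n^{k-1}},$$
which answers the first question at the end of \cite{BJS}.

The random variable that we use comes from the problem of testing whether two unlabelled random graphs are correlated, where it appears as a likelihood ratio. For graphs of equal density and edge correlation $\rho$, Wu, Xu and Yu \cite{WXY} showed that its second moment is $1+o(1)$ when $\rho^2\le(2-\epsilon)\log n/n$, by analysing the cycles of a random permutation. Mao, Wu, Xu and Yu \cite{MWXY}, who allow $\rho<0$, expanded it in orthogonal polynomials and obtained a sum over unlabelled graphs. (For the testing problem in hypergraphs, see Yuan and Shang \cite{YS}.) Thus, for graphs, the variance identity in Lemma \ref{variance} and the estimate $1+o(1)$ in Lemma \ref{count} are essentially due to these authors. What we add is the observation that, at the most negative correlation possible, the likelihood ratio vanishes on unpackable pairs, together with a short direct count that works for every $k$. We do not assume any of these earlier results.

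For graphs, it is also shown in \cite{BJS} that one of the two may be fixed. We prove this in the following form; the statement in \cite{BJS} has failure probability $O(n^{-K})$, and a constant depending also on $K$ in place of $\gamma\delta/4$.

\begin{theorem}\label{fixed}
Fix $\gamma,\delta\in(0,1)$, and suppose that $p=p(n)$ and $\Delta=\Delta(n)$ satisfy
\begin{itemize}
\item $p\le1-\delta$
\item $\Delta\le n^{1-\gamma}$
\item $p\Delta\le(\gamma\delta/4)\log n$.
\end{itemize}
If $G_1$ is any graph of order $n$ with $\Delta(G_1)\le\Delta$, and $G_2\in\mathcal G(n,p)$, then $G_1$ and $G_2$ have a packing, with failure probability $\exp(-\Omega(n^{\gamma/4}))$.
\end{theorem}

Section \ref{hypergraphs} contains the whole proof of Theorems \ref{main} and \ref{sharp}. Theorem \ref{fixed} is proved in Section \ref{graphs}, by an unrelated argument, and Section \ref{conclusion} lists some questions.

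\section{Packing random hypergraphs}\label{hypergraphs}

All hypergraphs in this section are $k$-uniform. We identify a hypergraph $H$ with its edge set, so $|H|$ is its number of edges. Let $\mathcal U$ contain one member of each isomorphism class of hypergraphs on $[n]$, and put
$$U(\theta)=\sum_{H\in\mathcal U}\theta^{|H|}.$$
Our first lemma reduces the packing problem to an estimate for this polynomial.

\begin{lemma}\label{variance}
Let $p,q\in(0,1)$ and $\theta=pq/((1-p)(1-q))$. The probability that independent random hypergraphs $G_1\in\mathcal G(n,k,p)$ and $G_2\in\mathcal G(n,k,q)$ have no packing is at most $U(\theta)-1$.
\end{lemma}

\begin{proof}
For each $k$-set $e\subset[n]$, define
$$
a_e=\begin{cases}1&\text{if }e\in G_1,\\ -p/(1-p)&\text{otherwise,}\end{cases}
\qquad
b_e=\begin{cases}1&\text{if }e\in G_2,\\ -q/(1-q)&\text{otherwise.}\end{cases}
$$
These variables are independent and have mean zero, with $\E a_e^2=p/(1-p)$ and $\E b_e^2=q/(1-q)$. Let
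$$Z=\frac1{n!}\sum_{\pi}\prod_e\bigl(1-a_eb_{\pi(e)}\bigr),$$
where $\pi$ runs over the permutations of $[n]$ and $e$ over all $k$-subsets of $[n]$. If $\pi$ is not a packing, then $a_e=b_{\pi(e)}=1$ for some $e$, and the corresponding product is zero. Hence $Z=0$ whenever there is no packing.

For a hypergraph $F$ on $[n]$, write $a_F=\prod_{e\in F}a_e$ and $b_F=\prod_{e\in F}b_e$, and let $N_F$ be the number of hypergraphs on $[n]$ isomorphic to $F$. As $\pi$ varies, $\pi(F)$ runs through these $N_F$ hypergraphs equally often. So, on multiplying out,
$$
Z=\sum_F(-1)^{|F|}a_F\cdot\frac1{n!}\sum_\pi b_{\pi(F)}
=\sum_{H\in\mathcal U}\frac{(-1)^{|H|}}{N_H}\sum_{F,F'\cong H}a_Fb_{F'}.
$$
The empty hypergraph contributes $1$. Distinct monomials $a_Fb_{F'}$ are orthogonal, since their product contains some variable exactly once. Each of the $N_H^2$ monomials belonging to $H$ has second moment $\theta^{|H|}$. Therefore
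$$\P[Z=0]\le\E(Z-1)^2=\sum_{H\in\mathcal U,\ H\ne\emptyset}\theta^{|H|}=U(\theta)-1.\qedhere$$
\end{proof}

To estimate $U(\theta)$, we use the standard device of describing a connected structure by a breadth-first search. The edges found by the search can be specified so cheaply that we gain a factor of nearly $n$ for each vertex, and this pays for choosing all the other edges freely.

\begin{lemma}\label{count}
Fix $k\ge2$ and $0<\alpha<k!$, and let $\theta=\alpha\log n/n^{k-1}$. Then $U(\theta)=1+O(n^{\alpha/k!-1}\log n)$.
\end{lemma}

\begin{proof}
Set $\lambda=\alpha\log n$, and take $n$ large enough that $\lambda\ge1$. Call $\theta^{|H|}$ the \emph{weight} of $H$. For $1\le s<n$, let $T_s$ be the total weight of the connected hypergraphs with $s+1$ vertices, counted up to isomorphism, and let $T=\sum_sT_s$. A member of $\mathcal U$ is determined by the list of its components other than isolated vertices, and its weight is the product of theirs. Thus
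\begin{equation}\label{components}
U(\theta)\le1+T+T^2+\cdots.
\end{equation}

Given a connected hypergraph with $s+1$ vertices, we label the vertices $0,1,\dots,s$ as follows. Give any vertex the label $0$. While unlabelled vertices remain, take the least label $x$ that lies in an edge with an unlabelled vertex; there is one, by connectivity. Select one such edge, and give its unlabelled vertices the next unused labels. We say that these vertices form a \emph{block}, and that $x$ is their \emph{parent}. A labelled vertex that is passed over can never be used later, and new labels exceed old ones, so $x$ never decreases.

The selected edges are determined by the following data:
\begin{itemize}
\item the parents of $1,\dots,s$, which form a nondecreasing sequence in $\{0,\dots,s-1\}$, giving at most $\binom{2s-1}{s}\le4^s$ choices;
\item the division of $1,\dots,s$ into blocks, which are intervals, giving at most $2^s$ choices;
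\item for each block, of size $j$ say, the $k-1-j$ vertices that make up its edge together with the block and its parent, giving at most $n^{k-1-j}$ choices.
\end{itemize}
Each block accounts for one selected edge. If there are $r$ blocks, with sizes $j_1,\dots,j_r$ summing to $s$, then
$$\prod_{i=1}^r\theta n^{k-1-j_i}=\frac{\lambda^r}{n^s}\le\Bigl(\frac\lambda n\Bigr)^s.$$
So the possible sets of selected edges have total weight at most $(8\lambda/n)^s$.

The unselected edges form a hypergraph on $\{0,\dots,s\}$. Since $\binom{s+1}k\le sn^{k-1}/k!$, the total weight of all hypergraphs on this set is
$$(1+\theta)^{\binom{s+1}k}\le\exp(\lambda s/k!)=n^{\alpha s/k!}.$$
Multiplying the two bounds gives $T_s\le(8\lambda n^{\alpha/k!-1})^s$. As $\alpha<k!$, the quantity in brackets tends to zero. Hence $T=O(n^{\alpha/k!-1}\log n)$, and the lemma follows from \eqref{components}.
\end{proof}

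\begin{proof}[Proof of Theorems \ref{main} and \ref{sharp}]
Since $U$ is increasing on $[0,\infty)$, Lemmas \ref{variance} and \ref{count} together give Theorem \ref{sharp}. Under the hypotheses of Theorem \ref{main} with $\epsilon=\delta^2$, we have $pq/((1-p)(1-q))\le\log n/n^{k-1}$, so Theorem \ref{sharp} applies with $\alpha=1<k!$.
\end{proof}

\section{Packing a fixed graph with a random graph}\label{graphs}

We turn to Theorem \ref{fixed}. Here we keep the plan of \cite{BJS}, which is to embed one independent set at a time using Hall's theorem; this method goes back to Alon and F\"uredi \cite{AF}. The saving is that the two lemmas on set systems in \cite{BJS} can be replaced by one application of Finner's inequality \cite{F92}. We include the proof of the case we need.

\begin{lemma}\label{finner}
Let $\xi_1,\dots,\xi_M$ be independent Bernoulli variables, and let $t$ be a positive integer. If $f_1,\dots,f_L$ are nonnegative functions of these variables, and at most $t$ of them depend on any one $\xi_i$, then
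$$\E\prod_jf_j\le\prod_j(\E f_j^t)^{1/t}.$$
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. Write $\E'$ for expectation over $\xi_M$ alone, and let $g_j=(\E'f_j^t)^{1/t}$. At most $t$ of the $f_j$ depend on $\xi_M$, and the others satisfy $g_j=f_j$, so H\"older's inequality gives $\E'\prod_jf_j\le\prod_jg_j$. The inductive hypothesis applies to the $g_j$, and $\E g_j^t=\E f_j^t$.
\end{proof}

The next lemma supplies the partition, and is proved much as in \cite{BJS}. It uses the Hajnal--Szemer\'edi theorem \cite{HS}: the vertices of a graph with maximal degree less than $t$ can be split into $t$ independent sets whose sizes differ by at most one.

\begin{lemma}\label{partition}
Fix $\gamma\in(0,1)$, let $t=\lceil5/\gamma\rceil$, and let $n$ be large. The vertices of any graph of order $n$ and maximal degree at most $n^{1-\gamma}$ can be partitioned into independent sets of size at least $\lfloor n^{\gamma/2}/t\rfloor$, so that every vertex has fewer than $t$ neighbours in each set.
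\end{lemma}

\begin{proof}
Let $h=\lceil n^{\gamma/2}\rceil$. Write $n$ as a sum of integers in $[h,2h]$, and take a uniformly random partition into parts of these sizes. A given $t$-set lies in a given part with probability at most $(2h/n)^t$. So the probability that some vertex has $t$ neighbours in some part is at most
$$n^2\cdot n^{(1-\gamma)t}(2h/n)^t=O(n^{2-\gamma t/2})=o(1).$$
Choose a partition for which this does not happen, and apply the Hajnal--Szemer\'edi theorem inside each part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Take $t$ and a partition $V_1,V_2,\dots$ of $V(G_1)$ from Lemma \ref{partition}, and fix a partition $W_1,W_2,\dots$ of $V(G_2)$ with $|W_i|=|V_i|$. We build a packing $\phi$ in steps. At step $i$, we reveal the edges of $G_2$ between $W_i$ and the earlier sets $W_j$, and map $V_i$ onto $W_i$.

Condition on the outcome of the first $i-1$ steps, and suppose that they have succeeded. For $v\in V_i$, let $\Gamma_v$ be the image under $\phi$ of the set of neighbours of $v$ in $V_1\cup\dots\cup V_{i-1}$. Call a pair $(v,w)\in V_i\times W_i$ \emph{good} if $w$ has no $G_2$-neighbour in $\Gamma_v$. As $V_i$ is independent, any perfect matching of good pairs will serve to extend $\phi$.

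Each pair is good with probability at least
$$(1-p)^\Delta\ge\exp\bigl(-p\Delta/(1-p)\bigr)\ge n^{-\gamma/4}.$$
A possible edge $xw$ of $G_2$, with $w\in W_i$, affects only the pairs $(v,w)$ with $x\in\Gamma_v$, and there are fewer than $t$ of these. Applying Lemma \ref{finner} to the indicators of the events that pairs are not good, we find that, for $X\subset V_i$ and $Y\subset W_i$,
\begin{equation}\label{empty}
\P[X\times Y\text{ contains no good pair}]\le\exp\bigl(-n^{-\gamma/4}|X||Y|/t\bigr).
\end{equation}

Let $m=|V_i|$. If there is no perfect matching then, by Hall's theorem, the event in \eqref{empty} occurs for some nonempty $X$ and $Y$ with $|X|+|Y|=m+1$. When the smaller of the two sets has size $\ell$, we have $|X||Y|\ge\ell m/2$, and there are at most $2\binom m\ell\binom m{\ell-1}\le2n^{2\ell}$ choices for $(X,Y)$. Since $m=\Omega(n^{\gamma/2})$, step $i$ fails with probability at most
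$$2\sum_{\ell\ge1}\Bigl(n^2\exp\bigl(-mn^{-\gamma/4}/(2t)\bigr)\Bigr)^\ell=\exp(-\Omega(n^{\gamma/4})).$$
There are at most $n$ steps, so the theorem follows.
\end{proof}

\section{Conclusion}\label{conclusion}

Three questions are left unanswered by our argument.

\begin{itemize}
\item Suppose that $p$ is constant and $q=\beta k!\log n/n^{k-1}$. Theorem \ref{sharp} gives a packing with high probability for $\beta<(1-p)/p$. A first moment calculation, conditional on $G_2$, rules one out for $\beta>1/\log(1/(1-p))$. Is the second value the threshold?
\item The proof of Theorem \ref{sharp}, unlike the argument in \cite{BJS}, does not construct a packing. How close to the threshold can one be found in polynomial time?
\item Bollob\'as, Janson and Scott also ask about packing a random hypergraph with a copy of itself. Lemma \ref{variance} depends on the independence of $G_1$ and $G_2$. Does it have an analogue for $G_1=G_2$?
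\end{itemize}

\end{document}
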